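\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\begin{document}

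\title[Deforming torsion-free solutions]{Deformations of torsion-free solutions of the Strominger system in dimension $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deform torsion-free solutions of the Strominger system in dimension $7$ into solutions with torsion, on compact manifolds with holonomy $G_2$ and at any fixed value of $\alpha'$. The input is an anti-$G_2$ involution and an invariant class of degree two which satisfies a mild condition. No non-abelian instanton has to be given, and no transversality is assumed. The proof combines an equivariant index with Donaldson's cobordism argument. On one of Joyce's manifolds we obtain such deformations with both connections living on the tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Joyce, the torsion-free $G_2$ structures on a compact $7$-manifold $M$ have a smooth moduli space \cite{Joy}. Clarke, Garcia-Fernandez and Tipler \cite{CGT} proposed to base a moduli theory for $G_2$ structures with torsion on the \emph{Strominger system in dimension $7$}, and proved that its infinitesimal moduli space has finite dimension. The unknowns are a positive $3$-form $\om$, a function $\phi$, a connection $A$ on a principal bundle with compact group $K$, and a connection $\nabla$ on $TM$. The equations are
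\begin{equation}\label{eq:phys}
\begin{split}
 d\om\wedge\om&=0,\qquad\qquad d*\om=-4d\phi\wedge*\om,\\
 F_A\wedge*\om&=0,\qquad\quad R_\nabla\wedge*\om=0,\\
 dH&=\alpha'\big(\tr F_A\wedge F_A-\tr R_\nabla\wedge R_\nabla\big),
\end{split}
\end{equation}
where $\alpha'\neq0$ is a constant and $H=-*(d\om+4d\phi\wedge\om)$ is the torsion of the characteristic connection of $\om$. They describe supersymmetric vacua of heterotic supergravity on $\RR^{1,2}\times M$ \cite{FrIv,Iv}. As in \cite[Section 2]{CGT}, we also use the name for the version with an arbitrary structure group and invariant pairing, recalled in \eqref{eq:system} below.

The simplest solutions are the \emph{torsion-free} ones: $\om$ is parallel, $\phi$ is constant, and $A=\nabla$ is a $G_2$-instanton on $TM$, for instance the Levi-Civita connection. It is asked in \cite{CGT} whether a torsion-free solution can be deformed into one with torsion, in the spirit of the work of Li and Yau on Calabi--Yau threefolds \cite{LiYau}.

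Compact solutions with torsion are known on nilmanifolds \cite{FIUV} and on torus bundles over K3 surfaces and orbifolds \cite{CGT2,FGM}. On manifolds with holonomy $G_2$, the closest work to ours is the recent theorem of Clarke, Garcia-Fernandez, Moreno and Tipler \cite{CGMT}. Starting from an acyclic instanton, they construct solutions at large volume, that is, for small $\alpha'$. These reach a torsion-free structure only in the limit $\alpha'\to0$. The equation $d\om\wedge\om=0$ is relaxed there to allow a constant scalar torsion, and the tangent bundle plays no role. Near the Levi-Civita solution, a formal deformation theory to first order in $\alpha'$ is developed in \cite{Bro}.

At fixed $\alpha'$, acyclicity is of no help. If $A=\nabla$ is acyclic, it has a unique continuation to nearby structures, and the two terms in the Bianchi identity keep cancelling. One has to start from an instanton with infinitesimal deformations. Since the deformation operator is self-adjoint, such an instanton always has a non-zero obstruction space.

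We overcome this by a topological argument. An \emph{anti-$G_2$ involution} of $(M,\om_0)$ is an involution $\sigma$ with $\sigma^*\om_0=-\om_0$.

\begin{theorem}\label{th:intro}
Let $M$ be a compact simply connected $7$-manifold with a torsion-free $G_2$ structure $\om_0$ and an anti-$G_2$ involution which fixes a class $0\neq x\in H^2(M,\ZZ)$. Assume that the harmonic representative of $x$ has rank six at some point, or that $b_2(M)=1$. Then, for every $\alpha'\ne0$, the Strominger system with structure group $SU(2)\times U(1)$ has a path of solutions which starts at a torsion-free solution with $\om=\om_0$, and ends at a solution with $dH\neq0$ whose characteristic connection has holonomy $G_2$.
\end{theorem}

A precise version, with a lower bound for the dimension of the moduli space, is Theorem \ref{th:main}. It applies to the system \eqref{eq:phys} as it stands.

\begin{theorem}\label{th:joyce}
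Let $M$ be Joyce's simply connected $G_2$-manifold with $(b_2,b_3)=(12,43)$ \cite[Section 12.2]{Joy}. There are a torsion-free $G_2$ structure $\om_0$ on $M$ and a metric $G_2$-instanton $\nabla_0$ on $TM$ with the following property. For $K=SO(7)$ and every $\alpha'\neq0$, the torsion-free solution $(\om_0,0,A=\nabla=\nabla_0)$ is joined by a path of solutions of \eqref{eq:phys} to solutions with $dH\ne0$ and characteristic holonomy $G_2$. The connection $\nabla$ is metric along the path. Modulo symmetries, the solutions with torsion so obtained form a set of dimension at least $13$.
\end{theorem}

Thus a torsion-free solution on a manifold with holonomy $G_2$ can be deformed into one with torsion. We stress that $\nabla_0$ is not the Levi-Civita connection: it has abelian holonomy, and the proof uses its stabiliser. For the Levi-Civita solution, which is the one singled out in \cite{CGT}, we do not settle the question.

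The method has a by-product in gauge theory. Every $(M,\om_0)$ as in Theorem \ref{th:intro} carries irreducible $G_2$-instantons with group $SU(2)$, even without the assumption on the rank or on $b_2$ (Proposition \ref{prop:inst}). No gluing is involved, in contrast with \cite{Wal,Gut}.

Several ideas come from elsewhere. Gutwein \cite{Gut} used an involution to make a family of $G_2$-instantons unobstructed, and in physics time reversal is known to protect moduli in three dimensions \cite{GKW}. Here the involution only provides a positive index, and obstructions are allowed. Counting the reducible ends of a moduli space is the argument of Donaldson \cite{Don}, in the $SO(3)$ form of Fintushel and Stern \cite{FS}. Solving the Bianchi identity up to an auxiliary vector field, which is then shown to vanish, is the device of \cite{CGMT}.

Section \ref{sec:main} states the main result. Section \ref{sec:geom} treats the equations for $(\om,\phi)$, Section \ref{sec:proof} contains the proof of the main result, and Section \ref{sec:joyce} proves Theorem \ref{th:joyce}.

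\section{Torsion-free solutions and their deformations}\label{sec:main}

Let $P$ be a principal $G$-bundle over $M$, and let $c$ be a non-degenerate invariant pairing on the Lie algebra of $G$. The Strominger system for $(\om,\phi)$ and a connection $\theta$ on $P$ is
\begin{equation}\label{eq:system}
\begin{split}
 d\om\wedge\om&=0,\qquad d*\om=-4d\phi\wedge*\om,\\
 F_\theta\wedge*\om&=0,\qquad\quad dH=c(F_\theta\wedge F_\theta).
\end{split}
\end{equation}
Its moduli space is the set of solutions modulo $\Aut(P)$.

Throughout, $M$ is compact and simply connected, $\om_0$ is torsion-free, and $\psi_0=*\om_0$. Hence the holonomy is $G_2$, there are no harmonic $1$-forms or Killing fields, and harmonic $2$-forms lie in $\Om^2_{14}$ \cite[Chapter 10]{Joy}. We fix an anti-$G_2$ involution $\sigma$. It is an isometry, it reverses the orientation, and $\sigma^*\psi_0=\psi_0$. Its fixed set consists of isolated points and a coassociative submanifold $N$, possibly empty or disconnected \cite[Section 10.8]{Joy}. We orient $N$ by $\psi_0$.

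\subsection{Main Result}

For $x\in H^2(M,\ZZ)$, let $f_x$ be its harmonic representative. Fix $x\neq0$ with $\sigma^*x=x$, and set
\[
 m=\Big|\,1+\tfrac12\,x^2[N]\,\Big|.
\]
We will see that $m$ is an integer. We can always arrange $m\geq1$, replacing $x$ by $2x$ if necessary. Consider the condition
\begin{equation}\tag{$*$}\label{eq:star}
 f_y\wedge f_y=f_x\wedge f_x\ \text{ for some } y\in H^2(M,\ZZ)\quad\Longrightarrow\quad y=\pm x .
\end{equation}

\begin{lemma}\label{lem:star}
If $b_2(M)=1$, or if $f_x$ has rank six at some point, then \eqref{eq:star} holds for all non-zero multiples of $x$.
\end{lemma}

\begin{proof}
The first case is clear. In the second, let $f_y\wedge f_y=f_x\wedge f_x$. Where $f_x$ has rank six, the kernel of this $4$-form is a line. So $f_y$ also has rank six there, with the same kernel as $f_x$. A symplectic form in dimension six is determined up to sign by its square. Hence $f_y=\pm f_x$ on an open set, and then everywhere by unique continuation. The same applies to multiples of $x$.
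\end{proof}

Let $L$ be the Hermitian line bundle with $c_1(L)=x$, and let $B_0$ be a connection on $L$ with harmonic curvature $F_0$. Put $E=L\oplus L^{-1}$ and $A_0=B_0\oplus B_0^{-1}$. Take $G=SU(2)\times U(1)$, and let $P$ be the fibre product of the frame bundles of $E$ and $L$. For $\theta=(A,B)$, we choose the pairing so that
\begin{equation}\label{eq:rho}
 c(F_\theta\wedge F_\theta)=\rho(\theta):=\alpha'\big(\tr F_A\wedge F_A-2F_B\wedge F_B\big).
\end{equation}
The form $\rho(\theta)$ is exact, and it vanishes for $\theta_0=(A_0,B_0)$. So $(\om_0,0,\theta_0)$ is a torsion-free solution of \eqref{eq:system}.

\begin{theorem}\label{th:main}
Assume that $m\geq1$ and that \eqref{eq:star} holds, and let $\alpha'\neq0$. There is a path $(\om_s,\phi_s,\theta_s)$, $s\in[0,1]$, of smooth solutions of \eqref{eq:system}, continuous in $C^2$ and starting at $(\om_0,0,\theta_0)$, and there is $s_0\in[0,1)$, such that:
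\begin{enumerate}
\item $(\om_s,\phi_s)=(\om_0,0)$ for $s\le s_0$;
\item for $s>s_0$, we have $dH_s\neq0$, the connection $A_s$ is irreducible, and the characteristic connection of $\om_s$ has holonomy $G_2$.
\end{enumerate}
Moreover, the solutions as in (2) which can be reached in this way form, modulo $\Aut(P)$, a set of dimension at least $2m-1$.
\end{theorem}

Theorem \ref{th:intro} follows from this and Lemma \ref{lem:star}.

\subsection{Strategy of the proof}

We first solve the equations for $(\om,\phi)$ in terms of the source $\rho$. This turns the $\sigma$-invariant solutions of \eqref{eq:system} into the zeros of a Fredholm section, of index $2m-1$, over a space of connections. The torsion-free solutions form a compact subset of the zero set, because $\rho=0$ prescribes $|F_A|$ at every point. By \eqref{eq:star}, this subset contains exactly one reducible connection. If no solutions with torsion accumulated on it, a small perturbation would exhibit the link of the reducible as a boundary. A characteristic number of the link shows that this is impossible.

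\section{The geometric equations near a $G_2$-holonomy metric}\label{sec:geom}

Norms, Hodge stars and projections $\pi_j$ refer to $\om_0$ unless stated otherwise, and we identify vector fields with $1$-forms. We use the following standard facts \cite{Bry,Joy}. The Laplacian commutes with the $\pi_j$. The derivative of $\om\mapsto*_\om\om$ at $\om_0$ is $*J$, where $J=\frac43\pi_1+\pi_7-\pi_{27}$. For a $1$-form $V$, the form $\curl V=*(dV\wedge\psi_0)$ is coclosed, and
\begin{equation}\label{eq:curl}
 \|\curl V\|^2_{L^2}=3\|\pi_7dV\|^2_{L^2}=\|dV\|^2_{L^2},\qquad
 \pi_7(L_V\psi_0)=c_0\,\curl V\wedge\om_0 ,
\end{equation}
with a universal constant $c_0\neq0$. The equality of the last two norms comes from $\int dV\wedge dV\wedge\om_0=0$.

A closed $4$-form $\Psi$ near $\psi_0$ equals $*_\Phi\Phi$ for a unique positive $3$-form $\Phi$ near $\om_0$. Given also a function $u>0$, set
\[
 \om=u^{3/2}\Phi,\qquad \phi=-\tfrac12\log u .
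\]
Then $*_\om\om=u^2\Psi$, so $d*\om=-4d\phi\wedge*\om$ holds automatically. Define $\tau_0$ by $d\om\wedge\om=7\tau_0\vol_\om$. The torsion of the characteristic connection of $\om$ is \cite{FrIv}
\begin{equation}\label{eq:H}
 H=-*_\Phi\big(u\,d\Phi-\tfrac12du\wedge\Phi\big)+\tfrac76\tau_0\,\om .
\end{equation}
When $\tau_0=0$, this is the form $H$ of Section \ref{sec:intro}. For every $G_2$ structure with a characteristic connection, one has the identity
\begin{equation}\label{eq:IS}
 \pi_7^{\om}\,dH=-\tfrac7{12}\,d\tau_0\wedge\om .
\end{equation}
It comes from \cite{IS,GMPS}, and is stated in this form in \cite[Lemma 2.3]{CGMT}.

Consider the spaces of exact $4$-forms
\[
 \cD=\{L_V\psi_0\},\qquad \cF=\{dh\wedge\om_0\},\qquad
 \cT=\{\chi\in d\Om^3:\ d^*\chi\in\Om^3_{27}\},
\]
where $V$ runs over vector fields and $h$ over functions. The operators $V\mapsto L_V\psi_0=d(\iota_V\psi_0)$ and $h\mapsto d(h\om_0)$ have injective symbols, and their images are orthogonal by \eqref{eq:curl}. The orthogonal complement of $\cD\oplus\cF$ in $d\Om^3$ is $\cT$. Thus
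\[
 d\Om^3=\cD\oplus\cF\oplus\cT ,
\]
and the same holds for the Sobolev completions. The map $V\mapsto L_V\psi_0$ is injective. We split $\cD=\cD_1\oplus\cD_2$, where $\cD_1$ comes from gradients and $\cD_2$ from fields with $d^*V=0$. Put $\cS=\cF\oplus\cT$.

\begin{lemma}\label{lem:27}
We have $\cT\subset\Om^4_{27}$.
\end{lemma}

\begin{proof}
Let $\chi\in\cT$ and $\gamma=d^*\chi$, so that $\gamma\in\Om^3_{27}$ and $d^*\gamma=0$. Since $\gamma\wedge\om_0=0$, we have $d\gamma\wedge\om_0=0$, that is, $\pi_1d\gamma=0$. For any $V$,
\[
 \int d\gamma\wedge\iota_V\psi_0=\int\gamma\wedge L_V\psi_0
 =\langle\gamma,JL_V\om_0\rangle_{L^2}=-\langle\gamma,d\iota_V\om_0\rangle_{L^2}=0 ,
\]
so $\pi_7d\gamma=0$. Hence $\Delta\chi=d\gamma$ has type $27$. As $\chi$ is orthogonal to the harmonic forms, it has type $27$ too.
\end{proof}

Fix $k\geq5$. A superscript $k$ denotes completion in the Sobolev space $H^k$.

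\begin{lemma}\label{lem:lin}
The derivative of $(\chi,v)\mapsto dH(\psi_0+\chi,1+v)$ at the origin is an isomorphism
\[
 \cS^{k+2}\times\Big\{v\in H^{k+2}:\ \int v=0\Big\}\longrightarrow(\cS\oplus\cD_1)^k .
\]
\end{lemma}

\begin{proof}
We have $\dot\Phi=J^{-1}*\chi$ and $\dot\tau_0=\frac17\langle*d\dot\Phi,\om_0\rangle$. By \eqref{eq:H},
\[
 \dot H=-*d\dot\Phi+\tfrac12*(dv\wedge\om_0)+\tfrac76\dot\tau_0\,\om_0 .
\]
If $\chi\in\cT$ and $v=0$, then $*d\dot\Phi=-d^*\chi$ by Lemma \ref{lem:27}. So $\dot\tau_0=0$ and $d\dot H=\Delta\chi$.

If $\chi=dh\wedge\om_0$ and $v=0$, then $*d\dot\Phi=d^*\chi$. Since $|e\wedge\om_0|^2=4|e|^2$ for a covector $e$, we get $\dot\tau_0=\frac47\Delta h$. Therefore
\[
 d\dot H=-\Delta\chi+\tfrac23\,d\Delta h\wedge\om_0=-\tfrac13\Delta\chi .
\]

If $\chi=0$, then $d\dot H=-\frac12L_{\nabla v}\psi_0$. These three formulae give isomorphisms onto $\cT^k$, $\cF^k$ and $\cD_1^k$ respectively.
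\end{proof}

\begin{prop}\label{prop:geom}
There is a real analytic map $\rho\mapsto(\Psi(\rho),u(\rho))$, defined on a ball of radius $\delta$ in the space of $\sigma$-invariant exact $4$-forms of class $H^k$, with values in $\sigma$-invariant pairs of class $H^{k+2}$, and with the following properties.
\begin{enumerate}
\item $\Psi(\rho)-\psi_0\in\cS^{k+2}$, and $(\Psi(0),u(0))=(\psi_0,1)$.
\item If the associated $3$-form $\om$ satisfies $\pi_7^\om\rho=0$, then $d\om\wedge\om=0$ and $dH=\rho$.
\item In case (2), if $\rho\in H^l$ with $l\geq k$, then $\Psi,u\in H^{l+2}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:lin} and the analytic inverse function theorem, for small $\rho$ there is a unique small pair $(\chi,v)$ as in the lemma such that $dH-\rho\in\cD_2^k$. Set $\Psi=\psi_0+\chi$ and $u=1+v$. Replacing $(\Psi,u)$ by its pull-back under $\sigma$ replaces $\om$ by $-\sigma^*\om$, and the structures $\om$ and $-\om$ have the same $H$. By uniqueness, $\Psi$ and $u$ are invariant when $\rho$ is. In that case $\sigma^*\om=-\om$, and so $\sigma^*\tau_0=-\tau_0$.

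For (2), write $dH-\rho=L_V\psi_0$ with $d^*V=0$. Define a bundle map $p_\om$ from $4$-forms to $1$-forms by $\pi_7^\om\zeta=p_\om(\zeta)\wedge\om$. By \eqref{eq:IS}, the form $p_\om(L_V\psi_0)=-\frac7{12}d\tau_0$ is exact, hence orthogonal to $\curl V$. From \eqref{eq:curl} we obtain
\[
 |c_0|\,\|\curl V\|_{L^2}\le\|(p_\om-p_{\om_0})L_V\psi_0\|_{L^2}\le C\|\om-\om_0\|_{C^0}\|\nabla V\|_{L^2}.
\]
The metric is Ricci-flat and $d^*V=0$, so $\|\nabla V\|_{L^2}=\|dV\|_{L^2}=\|\curl V\|_{L^2}$. For $\delta$ small, $V$ is therefore parallel, and thus zero. Then $dH=\rho$ and $d\tau_0=0$. A constant which is odd under $\sigma$ vanishes.

For (3), the pair $(\chi,v)$ solves the differential equations $d\chi=0$, $\pi_7d^*\chi=0$, $dH=\rho$. Consider their linearisation at the origin. The first two equations control the components of $\chi$ orthogonal to $\cS$, up to harmonic forms, and Lemma \ref{lem:lin} controls the rest. So the linearisation satisfies an elliptic estimate, and its symbol, as a system of orders $(1,1,2)$, is injective. This remains true at nearby points, and elliptic regularity applies.
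\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{An equivariant index}

Let $W$ be a vector bundle with a lift of $\sigma$ to an involution, and with an invariant metric connection. The deformation operator of $G_2$-instantons,
\[
 D_W(\xi,a)=\big(d^*a,\ *(da\wedge\psi_0)+d\xi\big),\qquad(\xi,a)\in\Om^0(W)\oplus\Om^1(W),
\]
is elliptic and self-adjoint. Because $\sigma$ reverses the orientation, $D_W$ anticommutes with the involution $\tau(\xi,a)=(-\sigma^*\xi,\sigma^*a)$. Let $I(W)$ be the index of $D_W$ as an operator from the $(+1)$-eigenspace of $\tau$ to the $(-1)$-eigenspace. For complex $W$ we use complex dimensions. Changing the sign of the lift changes the sign of $I(W)$.

For the trivial line with the trivial lift, the kernel of $D$ consists of the constants $\xi$. Thus
\begin{equation}\label{eq:triv}
 I(\RR)=-1 .
\end{equation}

The connections $\sigma^*B_0$ and $B_0$ have the same curvature, and $M$ is simply connected. So $\sigma$ lifts to $L$ preserving $B_0$, and after multiplying by a constant the lift is an involution. Let $\varsigma$ be the induced lift to $\Lambda=L^2$. It acts as the identity over the fixed set.

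\begin{lemma}\label{lem:index}
The involution $\sigma$ has a fixed point, and $I(\Lambda,\varsigma)=-1-\frac12x^2[N]$.
\end{lemma}

\begin{proof}
On $M\times S^1$, the elliptic operator $\partial_t+D_W$ is equivariant for $(p,t)\mapsto(\sigma p,-t)$, acting through $\tau$ on the domain and $-\tau$ on the target. Its Lefschetz number is $2I(W)$. By the Lefschetz theorem \cite{AS}, $I(W)$ is a sum of contributions from the fixed components of $\sigma$. In particular, \eqref{eq:triv} shows that the fixed set is not empty.

If the lift is the identity over the fixed set, each contribution is the integral of $\mathrm{ch}(W)$ against a universal characteristic class. Along $N$, the structure group reduces to $SO(4)\subset G_2$, which has no rational characteristic class of degree two. Hence, for a line bundle $W$,
\[
 I(W)-I(\CC)=c_1(W)^2[N]\cdot C_0
\]
with a universal constant $C_0$.

To find $C_0$, take $T^3\times S$, with $S$ a K3 surface, $\sigma=(-1,\mathrm{id})$, and $W$ pulled back from $S$. The kernel of $D_W$ is invariant under $T^3$. Therefore $I(W)$ is the index of $d^*+d^+$ on $\Om^1(S,W)$, which is $-4-c_1(W)^2[S]$. The fixed set consists of eight copies of $S$, so $C_0=-\frac18$. It remains to use $c_1(\Lambda)=2x$.
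\end{proof}

We give $\Lambda$ the lift $\pm\varsigma$ for which $I(\Lambda)=m>0$. The adjoint bundle of $E$ is the $SO(3)$-bundle $\cV=\RR\oplus\Lambda$. Let $\hat\sigma$ be the lift to $\cV$ which acts trivially on $\RR$ and by the chosen lift on $\Lambda$. Then
\begin{equation}\label{eq:IV}
 I(\cV)=2m-1 .
\end{equation}
Connections on $E$ are the same as connections on $\cV$. As $M$ is simply connected, gauge transformations of $\cV$ lift to $E$.

\subsection{A Fredholm section}

Consider quadruples $(A,B,\xi,\eta)$ of class $H^{k+1}$, where:
\begin{itemize}
\item $A$ is a $\hat\sigma$-invariant connection on $\cV$;
\item $B=B_0+b$, with $b$ invariant and $d^*b=0$;
\item $\xi\in\Om^0(\cV)$ and $\eta\in\Om^0(i\RR)$ are anti-invariant;
\item $\theta=(A,B)$ satisfies $\|\rho(\theta)\|_{H^k}<\delta$.
\end{itemize}
Let $\cG$ be the group of gauge transformations of $\cV$, of class $H^{k+2}$, which commute with $\hat\sigma$. Let $\cB$ be the space of quadruples modulo $\cG$, and let $\cB^*$ be the open subset where $A$ is irreducible. The usual slice theorem \cite[Section 4.2]{DK}, restricted to invariant objects, shows that $\cB$ is metrisable and that $\cB^*$ is a Hilbert manifold.

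With $\Psi=\Psi(\rho(\theta))$, define
\begin{equation}\label{eq:s}
 \mathbf s(A,B,\xi,\eta)=\big(*(F_A\wedge\Psi)+d_A\xi,\ \ *(F_B\wedge\Psi)+d\eta\big).
\end{equation}
This is a $\cG$-equivariant real analytic map to the anti-invariant $1$-forms of class $H^k$ with values in $\cV\oplus i\RR$. Let $\cM\subset\cB$ be its zero set.

\begin{lemma}\label{lem:zeros}
At a zero of $\mathbf s$ we have $d_A\xi=0$ and $\eta=0$. The connection $\theta$, together with the pair $(\om,\phi)$ given by Proposition \ref{prop:geom}, solves \eqref{eq:system}. In Coulomb gauge relative to a smooth connection, this solution is smooth.
\end{lemma}

\begin{proof}
Since $d\Psi=0$, the identity $d_AF_A=0$ gives $d_A*d_A\xi=0$, so $d_A\xi=0$. In the same way $\eta$ is constant, hence zero. Thus $F_\theta\wedge\Psi=0$, and $F_\theta$ has type $14$ for $\om$. The $G_2$-module $S^2\mathfrak g_2=\mathbf 1\oplus\mathbf{27}\oplus\mathbf{77}$ has no summand $\mathbf 7$, so $\pi_7^\om\rho(\theta)=0$. Now apply Proposition \ref{prop:geom}(2). Smoothness follows by using in turn elliptic regularity for the instanton equation and Proposition \ref{prop:geom}(3).
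\end{proof}

The map
\[
 T(b,\eta)=\curl b+d\eta ,
\]
defined on invariant coclosed $b$ and anti-invariant $\eta$, is an isomorphism onto the anti-invariant $1$-forms, because $b_1(M)=0$.

At a zero with $\Psi=\psi_0$, the derivative of $\mathbf s$ together with the Coulomb condition is $D_\cV\oplus T$ plus the term $*(F_\theta\wedge\dot\Psi)$. This term is compact, because $\dot\Psi$ has class $H^{k+2}$. We shrink $\delta$ so that the principal part stays elliptic for all $\Psi(\rho)$. By \eqref{eq:IV}, $\mathbf s$ then defines a Fredholm section of index $2m-1$ over $\cB^*$. By the Kuranishi reduction, $\cM\cap\cB^*$ is locally a real analytic set of finite dimension.

\subsection{The reducible solution}\label{sec:red}

The stabiliser of $\theta_0$ in $\cG$ is $U(1)$. It acts trivially on $\RR$, and with weight one on $\Lambda$. In the Coulomb slice at $\theta_0$, the derivative of $\mathbf s$ splits accordingly into two blocks.

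Write the $\RR$-components of $A-A_0$ and $\xi$ as $\mathrm{diag}(a^0,-a^0)$ and $\mathrm{diag}(\xi^0,-\xi^0)$. By \eqref{eq:rho}, $\dot\rho=4\alpha'F_0\wedge d(a^0-b)$. Hence the block of weight zero is
\[
 (a^0,\xi^0,b,\eta)\longmapsto\big(T(a^0,\xi^0)+R(a^0-b),\ \ T(b,\eta)+R(a^0-b)\big)
\]
for a bounded linear operator $R$. The difference of the two components is $T(a^0-b,\xi^0-\eta)$. So the block is triangular, and it is an isomorphism \emph{for every} $\alpha'$.

The block of weight one is $D_\Lambda$, restricted to the slice. As $\Lambda$ has no parallel sections, its kernel $H_+$ and cokernel $H_-$ are complex vector spaces of $1$-forms, with
\[
 \dim_\CC H_+-\dim_\CC H_-=m .
\]
Near $\theta_0$, the solutions of $\mathbf s\in H_-$ in the slice form the graph of an equivariant analytic map over a ball in $H_+$. On this graph, $\mathbf s$ becomes an equivariant analytic map $\kappa$ from the ball to $H_-$. A neighbourhood of $[\theta_0]$ in $\cM$ is $\kappa^{-1}(0)/U(1)$.

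All points of this neighbourhood other than $[\theta_0]$ are irreducible. Indeed, $U(1)$ acts freely on $H_+\setminus\{0\}$, so $\cV$ has no invariant parallel section at these points. It has no anti-invariant one at $A_0$, hence none nearby.

Let $n$ denote the norm of the $H_+$-component, a function near $[\theta_0]$. On the sphere $n=\epsilon$, the map $\kappa$ is a section of $\mathcal O(1)\otimes H_-$ over $\mathbb P(H_+)$. The Euler class of this bundle is $\mu^{\dim H_-}$, where $\mu$ is the hyperplane class, and
\begin{equation}\label{eq:link}
 \big\langle\mu^{m-1}\,\mu^{\dim H_-},[\mathbb P(H_+)]\big\rangle=1 .
\end{equation}
In particular, $\kappa$ has a zero on every small sphere. Nothing so far has used \eqref{eq:star} or $\alpha'\ne0$. Taking $\alpha'=0$, we obtain the following.

\begin{prop}\label{prop:inst}
Let $M$ be a compact simply connected manifold with a torsion-free $G_2$ structure and an anti-$G_2$ involution which fixes a non-zero class in $H^2(M,\ZZ)$. Then $M$ carries irreducible $G_2$-instantons with structure group $SU(2)$.
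\end{prop}

\subsection{The torsion-free locus}

From now on $\alpha'\neq0$ and \eqref{eq:star} holds. Let $\cZ\subset\cM$ be the set where $\rho(\theta)=0$. At these points $(\om,\phi)=(\om_0,0)$. At all other points of $\cM$ we have $dH=\rho(\theta)\neq0$.

\begin{lemma}\label{lem:Z}
The set $\cZ$ is compact, and its only reducible point is $[\theta_0]$.
\end{lemma}

\begin{proof}
On $\cZ$ we have $\Psi=\psi_0$. Thus $B=B_0$, and $A$ is an instanton for $\om_0$ with
\begin{equation}\label{eq:dens}
 \tr F_A\wedge F_A=2F_0\wedge F_0 .
\end{equation}

Suppose that $A$ is reducible. It is not flat and $M$ is simply connected, so $A=B'\oplus B'^{-1}$ for a connection $B'$ on a line bundle. The curvature of $B'$ is closed and of type $14$, hence harmonic. By \eqref{eq:dens} and \eqref{eq:star}, it equals $\pm F_0$. So some gauge transformation of $\cV$ takes $A$ to $A_0$.

This gauge transformation takes $\hat\sigma$ to an involutive lift which preserves $A_0$. Since $\sigma^*F_0=F_0$, that lift is trivial on the summand $\RR$, and so it is $\varsigma$ or $-\varsigma$ on $\Lambda$. Its trace at a fixed point equals that of $\hat\sigma$, which determines the sign. Hence the lift is $\hat\sigma$, and the gauge transformation belongs to $\cG$. It follows also that $\xi=0$ at every point of $\cZ$.

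For compactness, wedge \eqref{eq:dens} with $\om_0$. This shows that $|F_A|$ is a fixed function on $M$. By Uhlenbeck's theorem \cite{Uhl} and elliptic regularity, any sequence $A_j$ in $\cZ$ has a subsequence such that $g_jA_j$ converges smoothly, for suitable gauge transformations $g_j$ of $\cV$.

It remains to arrange $g_j\in\cG$. The lifts $\hat\sigma_j=g_j\hat\sigma g_j^{-1}$ preserve $g_jA_j$, so a subsequence converges smoothly to an involutive lift $\hat\sigma_\infty$. For large $j$, the orthogonal factor in the polar decomposition of $\frac12(1+\hat\sigma_\infty\hat\sigma_j)$ conjugates $\hat\sigma_j$ to $\hat\sigma_\infty$, and it tends to the identity. We may thus assume that $\hat\sigma_j=\hat\sigma_\infty$ for all $j$. Then $g_1^{-1}g_j\in\cG$, and $g_1^{-1}g_jA_j$ converges.
\end{proof}

In the Kuranishi charts, $\cZ$ is the zero set in $\cM$ of the analytic function $\|\rho(\theta)\|_{L^2}^2$. So $\cZ$ is locally path connected. Let $\cZ_0$ be the component of $[\theta_0]$. It is compact, path connected, and open in $\cZ$. Every sufficiently small compact neighbourhood $\cK$ of $\cZ_0$ in $\cM$ satisfies
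\begin{equation}\label{eq:K}
 \cK\cap\cZ=\cZ_0,\qquad \cK\setminus\{[\theta_0]\}\subset\cB^* .
\end{equation}

\subsection{The cobordism argument}

\begin{prop}\label{prop:cob}
If a compact neighbourhood $\cK$ of $\cZ_0$ in $\cM$ satisfies \eqref{eq:K}, then $\cK\setminus\cZ_0$ has topological dimension at least $2m-1$. In particular, it is not empty.
\end{prop}

\begin{proof}
Fix $p\in M$. The action of $\cG$ on the fibre $\cV_p$ defines an $SO(3)$-bundle over $\cB^*$. Let $w\in H^2(\cB^*,\ZZ_2)$ be its second Stiefel--Whitney class. Over the copy of $\mathbb P(H_+)$ in Section \ref{sec:red}, this bundle is $\RR\oplus\mathcal O(1)$. So $w$ restricts there to $\mu$ modulo $2$.

Suppose that $\dim(\cK\setminus\cZ_0)\le2m-2$. The separation theorem of dimension theory \cite[Chapter II]{HW} gives an open set $\cU\supset\cZ_0$ of $\cM$, with closure in the interior of $\cK$, whose frontier $S$ has dimension at most $2m-3$. For $m=1$ this means that $S$ is empty. The \v Cech cohomology of the compact set $S$ vanishes in degree $2m-2$. Hence $w^{m-1}$ vanishes on an open neighbourhood $O$ of $S$ in $\cB^*$. We shrink $O$ so that its closure misses $[\theta_0]$ and meets $\cM$ only in the interior of $\cK$.

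Choose $\epsilon>0$ such that the part of $\cM$ near $[\theta_0]$ with $n\le2\epsilon$ lies in $\cU\setminus\overline O$. Let $Q$ be the compact subset of $\cB^*$ obtained from $\cK$ by removing the part with $n<\epsilon$. The compact sets $Q\cap\overline\cU\setminus O$ and $Q\setminus(\cU\cup O)$ are disjoint. Choose a smooth function $f$ on $\cB^*$ which equals $0$ near the first and $1$ near the second.

Next, choose finitely many smooth sections $e_1,\dots,e_r$ which span the cokernel of the derivative of $\mathbf s$ at each point of $Q$. We can arrange that, near the copy of $\mathbb P(H_+)$ at $n=\epsilon$, they take values in $H_-$ and span it. Near $Q\times\{0\}$, the set
\[
 Y=\Big\{(q,\lambda)\in\cB^*\times\RR^r:\ \mathbf s(q)=\sum\lambda_ie_i(q)\Big\}
\]
is a manifold of dimension $2m-1+r$, and it is transverse to $\{n=\epsilon\}$. Let $c\in(0,1)$ be a regular value of $f$ on $Y$. The set $Q\cap\{f\le c\}$ is compact and lies in the interior of $\cK$, and $Q\cap\{f=c\}$ lies in $O$.

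By Sard's theorem, for generic small $\lambda$ we obtain a compact manifold $\Sigma$ of dimension $2m-1$: it is the part of the fibre of $Y$ over $\lambda$ where $f\le c$, with the region $n<\epsilon$ removed. Its boundary is the union of
\[
 \Sigma_1=\Sigma\cap\{n=\epsilon\}\qquad\text{and}\qquad\Sigma_2=\Sigma\cap\{f=c\}\subset O .
\]
Near $n=\epsilon$ the perturbation takes values in $H_-$, so it does not change the graph over $H_+$. Thus $\Sigma_1$ is the transverse zero set of the section $\kappa-\sum\lambda_ie_i$ of $\mathcal O(1)\otimes H_-$ over $\mathbb P(H_+)$. By \eqref{eq:link}, $w^{m-1}[\Sigma_1]=1$. On the other hand, $w^{m-1}[\Sigma_2]=0$. This contradicts $w^{m-1}[\partial\Sigma]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{prop:cob} applies to arbitrarily small neighbourhoods of the compact set $\cZ_0$. So some $z\in\cZ_0$ lies in the closure of $\cM\setminus\cZ$. In a Kuranishi chart at $z$, the curve selection lemma for semianalytic sets \cite{Loj} gives an analytic arc in $\cM$ which starts at $z$ and leaves $\cZ$ immediately. We precede it by a path in $\cZ_0$ from $[\theta_0]$ to $z$, and lift the result through finitely many Coulomb slices. By Lemma \ref{lem:zeros}, this gives a path of smooth solutions. Along the arc we have $dH\neq0$, and $A$ is irreducible by \eqref{eq:K}.

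By the Ambrose--Singer theorem, finitely many parallel transports of curvature operators of $\om_0$ span $\mathfrak g_2$. This persists for the characteristic connection of $\om$ when $\om$ is $C^2$-close to $\om_0$. Shortening the arc, we obtain (2).

For the last claim, take $\cK$ inside the path component of $[\theta_0]$ in $\cM$, and so small that (2) holds on $\cK\setminus\cZ_0$. The semianalytic set $\cK\setminus\cZ_0$ may be assumed to be a union of manifolds, and one of them has dimension at least $2m-1$ by Proposition \ref{prop:cob}. We check that only finitely many of its points are identified by $\Aut(P)$.

The forms $\Psi=e^{4\phi}*\om$ lie in the slice at $\psi_0$ orthogonal to the orbit of the diffeomorphism group. By the slice theorem (\cite{Ebin}, \cite[Section 10.4]{Joy}), a diffeomorphism relating two of them belongs to the finite isometry group of $\om_0$. Finally, a gauge transformation between two irreducible invariant connections commutes with $\hat\sigma$, since an irreducible $SO(3)$-connection is preserved by at most one lift of $\sigma$.
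\end{proof}

\begin{remark}
If \eqref{eq:star} fails, then $f_x$ has rank at most four everywhere. Its kernel then defines an associative foliation on a dense open subset of $M$. We know no example of this with holonomy $G_2$, but we have not excluded it.
\end{remark}

\section{The tangent bundle of Joyce's manifold}\label{sec:joyce}

\subsection{The manifold and the involution}

We follow \cite[Section 12.2]{Joy}. On $T^7=\RR^7/\ZZ^7$, take the flat structure
\[
 dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.
\]
It is preserved by the group $\Gamma\cong\ZZ_2^3$ generated by
\begin{align*}
 \alpha&:\ (x_1,\dots,x_7)\mapsto(x_1,x_2,x_3,-x_4,-x_5,-x_6,-x_7),\\
 \beta&:\ (x_1,\dots,x_7)\mapsto(x_1,-x_2,-x_3,x_4,x_5,\tfrac12-x_6,-x_7),\\
 \gamma&:\ (x_1,\dots,x_7)\mapsto(-x_1,x_2,-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7).
\end{align*}
Each generator fixes sixteen $3$-tori. In $T^7/\Gamma$ they give twelve disjoint singular tori, four of each type, with neighbourhoods modelled on $T^3\times\CC^2/\pm1$. On the normal spaces of types $\alpha$, $\beta$, $\gamma$, we use the complex structures whose K\"ahler forms are, up to sign,
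\[
 dx_{45}+dx_{67},\qquad dx_{23}+dx_{67},\qquad dx_{13}+dx_{57}.
\]
Replacing each $\CC^2/\pm1$ by the Eguchi--Hanson space $X=T^*\mathbb P^1$, at scale $t$, gives a simply connected manifold $M$. It is the union of twelve tubes $T^3\times X$ and a flat part $M^\circ$.

Patching at a fixed distance from the singular set gives a closed $G_2$ structure $\tilde\om_t$. For small $t$, Joyce's theorem \cite[Theorem 11.6.1 and its proof]{Joy} gives a torsion-free $\om_t$ such that $\zeta_t=\om_t-\tilde\om_t$ satisfies
\begin{equation}\label{eq:joyce}
 \|\zeta_t\|_{L^2}\le Ct^4,\qquad\|\nabla\zeta_t\|_{L^{14}}\le C,\qquad\|\zeta_t\|_{C^0}\le Ct^{1/2}.
\end{equation}

The map $\sigma=(-x_1,-x_2,-x_3,x_4,x_5,x_6,x_7)$ commutes with $\Gamma$ and changes the sign of the flat $3$-form. It preserves each singular torus, and acts complex linearly on its normal space. So it lifts to $M$, and $\sigma^*\tilde\om_t=-\tilde\om_t$. The iteration which produces $\om_t$ respects this symmetry. Hence $\sigma$ is an anti-$G_2$ involution of $\om_t$.

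Let $D_1,\dots,D_{12}\in H^2(M,\ZZ)$ be dual to the submanifolds $T^3\times\mathbb P^1$. They are fixed by $\sigma$. Define a line bundle $L$ as follows. On $M^\circ$ it is flat, with holonomy the character of $\Gamma$ which sends $\alpha,\beta,\gamma$ to $-1$. On each tube it is the pull-back of $\mathcal O(-1)$ from $\mathbb P^1$. Then $x=c_1(L)$ satisfies $2x=\sum D_j$. As $H^2(M,\ZZ)$ has no torsion, $\sigma^*x=x$.

In a tube of type $\alpha$, the involution is $(-1,\mathrm{id})$. So $N$ meets the tube in eight copies of $X$, and $D_j^2[N]=-16$. In the other tubes, $N$ consists of products of a $2$-torus and a curve in $X$, so $D_j^2[N]=0$. Therefore
\begin{equation}\label{eq:m7}
 x^2[N]=\tfrac14\cdot4\cdot(-16)=-16,\qquad m=7 .
\end{equation}

\subsection{The rank of the harmonic form}

\begin{lemma}\label{lem:rank}
For small $t$, the $\om_t$-harmonic form $f_x$ has rank six at some point.
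\end{lemma}

\begin{proof}
On $X$ at scale $t$, the class dual to $\mathbb P^1$ is represented by a closed anti-self-dual form $\nu_t$. It satisfies $|\nu_t|\le Ct^{-2}$, and $t^{-2}\nu_t$ converges away from $\mathbb P^1$ to a non-zero multiple of $\nu=dd^c(r^{-2})$. Cutting off a primitive of $\nu_t$ at a fixed distance in each tube, we obtain a closed representative $\tilde f_t$ of $x$.

The component $\pi_7\tilde f_t$, computed with $\om_t$, has $L^2$ norm $O(t^2)$. Indeed, the cut-off contributes $O(t^2)$, and the passage from $\tilde\om_t$ to $\om_t$ contributes at most $Ct^{-2}\|\zeta_t\|_{L^2}$. Since $f_x-\tilde f_t$ is exact and $\pi_7f_x=0$, equation \eqref{eq:curl} gives
\[
 \|f_x-\tilde f_t\|_{L^2}\le Ct^2 .
\]
By \eqref{eq:joyce} and interior elliptic estimates, along any sequence $t\to0$ a subsequence of $t^{-2}f_x$ converges uniformly on compact subsets of the regular part of $T^7/\Gamma$. The limit $f$ is closed and coclosed. Near each singular torus, it differs from a non-zero multiple of $\nu$ by an $L^2$ form. It suffices to prove that $f^3\not\equiv0$.

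We first identify $f$ on $T^7$. For each type, write the poles of $f$ as $n_p\nu$, where $p$ runs over the sixteen fixed points in the normal $4$-torus. Some element of $\Gamma$ reverses the complex structure of this torus, and so changes the sign of the $n_p$. Hence $\sum n_p=0$, and there is a function of mean zero on the $4$-torus, harmonic away from the points $p$, with singularities $n_pr^{-2}$. Call these functions $G_\alpha,G_\beta,G_\gamma$.

The form $f-dd^cG_\alpha-dd^cG_\beta-dd^cG_\gamma$ is in $L^2$, and it is closed and coclosed outside a set of codimension four. So it is harmonic on $T^7$, hence constant. It is also $\Gamma$-invariant, hence zero.

Suppose that $f^3\equiv0$. Near the torus $x_4=\dots=x_7=0$ we have $f=n\nu+f'$, with $n\neq0$ and $f'$ smooth. The form $\nu\wedge\nu$ is a non-zero multiple of $r^{-8}dx_{4567}$. Looking at the leading term of $f^3$, we see that $f'$ pulls back to zero on this torus. Only $dd^cG_\beta$ has a $dx_{23}$-component, and this component is a multiple of $(\partial_2^2+\partial_3^2)G_\beta$. Hence the restriction of $G_\beta$ to $x_6=x_7=0$ is a constant function of $(x_2,x_3)$.

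We compute the Fourier coefficients of this function. The poles of $G_\beta$ lie at $x_2,x_3,x_7\in\{0,\frac12\}$ and $x_6\in\{\frac14,\frac34\}$. By invariance under $\alpha$ and $\gamma$, the number $n_p$ does not depend on $x_6$, and it changes sign with $x_7$. Up to a non-zero constant, the coefficient at $l\in\ZZ^2\setminus\{0\}$ is therefore
\[
 \hat n(l)\sum_{(i,j)\in\ZZ^2}(-1)^jK_0\Big(2\pi|l|\,\big|\big(\tfrac14+\tfrac i2,\tfrac j2\big)\big|\Big).
\]
Here $K_0$ is the modified Bessel function, and $\hat n$ is the Fourier transform on $\ZZ_2^2$ of the four numbers $n_p$ with $(x_6,x_7)=(\frac14,0)$. The factor $\hat n(l)$ is non-zero for $l$ in some class modulo $2$. For large $|l|$, the sum is dominated by the two terms with $j=0$ and $i\in\{-1,0\}$, so it is positive. This is a contradiction.
\end{proof}

\subsection{Splitting the tangent bundle}

\begin{lemma}\label{lem:TM}
As real vector bundles, $TM\cong L\oplus L^{-1}\oplus L^2\oplus\RR$.
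\end{lemma}

\begin{proof}
The right-hand side is isomorphic, as a real bundle, to $W\oplus\RR$ with $W=L\oplus L\oplus L^{-2}$. It therefore has structure group $SU(3)\subset G_2$. Since $\pi_i(Spin(7))=0$ for $i=4,5,6$, a $Spin(7)$-bundle over a $7$-manifold is determined by the class $\frac{p_1}2\in H^4(M,\ZZ)$. Let $e$ be the difference of these classes for $TM$ and $W\oplus\RR$. We show that $e=0$.

Both $G_2$-bundles have connections which are flat over $M^\circ$, with holonomy factoring through $\Gamma$, and which are pulled back from $X$ over the tubes. On $X$, both Pontryagin forms have integral $-3$. For $TX$ this is the Eguchi--Hanson value, and for $W$ it is $6\cdot(-\frac12)$. So the two forms for $\frac{p_1}2$ differ by the differential of a $3$-form which is pulled back from a compactly supported form on each $X$.

Subtract this $3$-form from the difference of the two Cheeger--Simons characters \cite{CS}. We obtain a class $\hat e\in H^3(M,\RR/\ZZ)$ whose Bockstein is $\pm e$. On a tube, $\hat e$ is pulled back from $H^3(X,\RR/\ZZ)=0$.

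On $M^\circ$, the class $\hat e$ is pulled back from $H^3(\Gamma,\RR/\ZZ)$. This group is killed by $2$. So the class comes from a cubic polynomial in the basis $a,b,c$ of $H^1(\Gamma,\ZZ_2)$ dual to $\alpha,\beta,\gamma$. Both holonomy representations send $\alpha$, $\beta$ and $\gamma$ to involutions, and all involutions of $G_2$ are conjugate. Hence the monomials $a^3,b^3,c^3$ do not occur.

The remaining monomials vanish on $M^\circ$. Indeed, $(\cos2\pi x_6,\sin2\pi x_6)$ is a nowhere vanishing section of the sum of the real line bundles with classes $b$ and $a$, so $ab=0$. In the same way, $x_5$ gives $ac=0$, and $x_7$ gives $(a+b)c=0$. Thus $\hat e$ vanishes on $M^\circ$ as well.

By the Mayer--Vietoris sequence, $\hat e$ is the coboundary of a class on the twelve copies of $T^3\times\RR\mathbb P^3$. Taking Bocksteins, $e$ is the coboundary of a torsion class in their third integral cohomology. The torsion subgroup of $H^3(T^3\times\RR\mathbb P^3,\ZZ)$ is $H^1(T^3)\otimes H^2(\RR\mathbb P^3)$. It extends over the tube, because $H^2(X,\ZZ)\to H^2(\RR\mathbb P^3,\ZZ)$ is onto. Therefore $e=0$.
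\end{proof}

\begin{proof}[Proof of Theorem \ref{th:joyce}]
Take $\om_0=\om_t$ with $t$ small. By \eqref{eq:m7} and Lemmas \ref{lem:star} and \ref{lem:rank}, Theorem \ref{th:main} applies with $m=7$. Use it with $2\alpha'$ in place of $\alpha'$, and write $\theta_s=(A_s,B_s)$. On the $SO(7)$-bundle $E\oplus L^2\oplus\RR$, consider the connections
\[
 A=A_s\oplus B_s^2\oplus d,\qquad\nabla=(B_s\oplus B_s^{-1})\oplus B_s^2\oplus d .
\]
Both are $G_2$-instantons for $\om_s$, and they coincide for $s=0$. Taking traces over $\RR^7$,
\[
 \alpha'\big(\tr F_A\wedge F_A-\tr R_\nabla\wedge R_\nabla\big)=2\alpha'\big(\tr_{\CC^2}F_{A_s}\wedge F_{A_s}-2F_{B_s}\wedge F_{B_s}\big)=dH_s .
\]
By Lemma \ref{lem:TM} and polar decomposition, there are isometries from this bundle to $(TM,g_{\om_s})$ which depend continuously on $s$. They carry $\nabla$ to a metric connection on $TM$. We thus have a path of solutions of \eqref{eq:phys}.

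When $A_s$ is irreducible, its adjoint bundle is the simple factor of the bundle of holonomy algebras of $A$. So the gauge class of $A$ determines that of $A_s$, and the bound $2m-1=13$ for the dimension carries over.
\end{proof}

\begin{remark}
For the system \eqref{eq:system}, we may replace $x$ by $qx$ with $q\geq1$. Then $m=8q^2-1$. So the same torsion-free structure $\om_t$ is the starting point of families of solutions with torsion of dimension at least $16q^2-3$, for every $q$.
\end{remark}

\end{document}
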